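\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=0.95in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\Kb}{\overline K}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal regularity for the fractional logarithmic $p$-Laplacian]
{Sharp Harnack inequality and optimal moduli of continuity for the fractional logarithmic $p$-Laplacian}
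\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal interior modulus of continuity for weak solutions of $(-\Delta_p)^{s+\log}u=f\in L^q$, for all $d\ge1$, $0<s<1$, $1<p<\infty$ and $1<q\le\infty$. We also find the exact range of the Harnack inequality: it holds if and only if $q>d/(sp)$, or $q=d/(sp)$ and $p<2+1/q$. For $f=0$ we prove a Lipschitz estimate when $sp\ge p-2$. When $sp<p-2$ we obtain the modulus $(r^{sp}/\log\frac1r)^{1/(p-2)}$ and show that it is optimal for $d\ge2$. In that range the Lipschitz estimate known for the fractional $p$-Laplacian is therefore false for its derivative in the order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Problem setup and motivations}
Let $d\ge1$, $s\in(0,1)$, $p\in(1,\infty)$ and $J(t)=|t|^{p-2}t$. We study the local behaviour of weak solutions to
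\begin{equation}\label{orig}
(-\Delta_p)^{s+\log}u=f,\qquad (-\Delta_p)^{s+\log}:=\frac{\mathrm d}{\mathrm dt}(-\Delta_p)^t\Big|_{t=s},
\end{equation}
with $f\in L^q$, $1<q\le\infty$. The operator was introduced by Chen--Chen--Hauer \cite{CCH} for $p=2$ and by Bahrouni--Gouasmia--Hajaiej--Ouannasse \cite{BGHO} in general. It is given by
\[
(-\Delta_p)^{s+\log}u(x)=C_{d,s,p}\,\mathrm{P.V.}\!\int_{\R^d}J(u(x)-u(y))\frac{B_{d,s,p}-p\log|x-y|}{|x-y|^{d+sp}}\dd y,
\]
where $C_{d,s,p}>0$ and $B_{d,s,p}=\partial_s\log C_{d,s,p}$. Its kernel is negative at large distances.

Biswas--Das--Sen \cite[Theorems 1.2 and 1.4]{BDS} proved a Harnack inequality with tails and a H\"older estimate for \eqref{orig}. They assume $q>d/(sp)$ and $s<s_0$, where $s_0<\min\{1,2(p-1)/p\}$ is a threshold below which $B_{d,s,p}\ge0$. Their H\"older exponent is an unspecified positive number smaller than
\[
\Theta:=\frac{sp-d/q}{p-1},
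\]
and they point out that their iteration breaks down at $q=d/(sp)$. Two questions remain.

\smallskip
\noindent\textbf{Question 1.} For exactly which $d,s,p,q$ does the Harnack inequality hold?

\noindent\textbf{Question 2.} What is the best modulus of continuity?

\subsection{Main results}
With $\varrho=e^{B_{d,s,p}/p}$ we have $B_{d,s,p}-p\log|z|=p\log(\varrho/|z|)$. Hence, whatever the sign of $B_{d,s,p}$, a dilation by $\varrho$ and a multiplication of $f$ by a positive constant turn \eqref{orig} into
\begin{equation}\label{eq}
\LL u:=\mathrm{P.V.}\!\int_{\R^d}J(u(x)-u(y))K(x-y)\dd y=f,\qquad K(z):=\frac{\log(1/|z|)}{|z|^{d+sp}}.
\end{equation}
We state all results for \eqref{eq}, in balls $B_R$ centred at the origin.

\begin{definition}[Local weak solution]
We say that $u$ has finite energy in $U$ if $u\in L^p(U)$ and $\iint_{U\times U}|u(x)-u(y)|^pK_+(x-y)\dd x\dd y<\infty$. A solution of \eqref{eq} in an open set $\Omega$ is a function $u$ with finite energy in every $U\Subset\Omega$, such that $|u(y)|^{p-1}(1+|y|)^{-d-sp}\log(2+|y|)$ is integrable on $\R^d$ and
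\[
\EE(u,\phi):=\frac12\iint J(u(x)-u(y))(\phi(x)-\phi(y))K(x-y)\dd x\dd y=\int f\phi\dd x
\]
for all bounded $\phi$ of finite energy with compact support in $\Omega$.
\end{definition}

Put $\ell(r)=\log\frac1r$, $\lambda(r)=r^{-sp}\ell(r)$ and $\Kb_R(y)=\big(R+\big|\log|y|\big|\big)|y|^{-d-sp}$. Define
\begin{align*}
N(u;R)^{p-1}&=\fint_{B_R}|u|^{p-1}+\frac1{\lambda(R)}\int_{|y|>R}|u|^{p-1}\Kb_R,\\
T(u;R)^{p-1}&=\frac1{\lambda(R)}\bigg(\int_{R<|y|<1+R}u_-^{p-1}\Kb_R+\int_{|y|>1-R}u_+^{p-1}\Kb_R\bigg).
\end{align*}
We call $q\in(1,\infty]$ \emph{admissible} if
\[
q>\frac d{sp},\qquad\text{or}\qquad q=\frac d{sp}\ \text{ and }\ p<2+\frac1q .
\]
For such $q$ let $\beta=1$ if $\Theta>0$ and $\beta=\min\{1,2-p+\frac1q\}$ if $\Theta=0$. Set
\[
\omega_0(r)=\frac{r^\Theta}{\ell(r)^{\beta/(p-1)}},\qquad
\omega(r)=\begin{cases}\omega_0(r)&\text{if }0\le\Theta<1,\\
r\big(\log\log\frac1r\big)^{1/(p-1)}&\text{if }\Theta=1,\ q=\infty,\\
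r&\text{if }\Theta=1,\ q<\infty,\text{ or if }\Theta>1.\end{cases}
\]
In the next three theorems $d,s,p$ are arbitrary, $0<R\le\frac18$, and $C$ depends only on $d,s,p,q$.

\begin{theorem}[Harnack inequality]\label{thmH}
Let $q$ be admissible, $f\in L^q(B_R)$, and let $u$ solve \eqref{eq} in $B_R$ with $u\ge0$ in $B_R$. Then
\begin{equation}\label{harnack}
\sup_{B_{R/2}}u+N(u;R)\le C\Big(\inf_{B_{R/4}}u+T(u;R)+\omega_0(R)\|f\|_{L^q(B_R)}^{\frac1{p-1}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
(i) Applied in $B_{4r}$, this contains \cite[Theorem 1.2]{BDS}. It removes the restriction $s<s_0$, includes critical data, and has a smaller data term.

(ii) The tail is also smaller. Apart from a shell of width $2R$ around the unit sphere, $T$ only sees the set where $u$ and $K$ have opposite signs. Thus \eqref{harnack} is tail-free if $u\ge0$ for $|y|<1+R$ and $u\le0$ for $|y|>1-R$. In \cite{BDS} this requires $u$ to vanish outside the ball.
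\end{remark}

\begin{theorem}[Modulus of continuity]\label{thmM}
Let $q$ be admissible, $f\in L^q(B_R)$, and let $u$ solve \eqref{eq} in $B_R$. If $\Theta\ne1$, then
\[
\osc_{B_r}u\le C\,\frac{\omega(r)}{\omega(R)}\Big(N(u;R)+\omega_0(R)\|f\|_{L^q(B_R)}^{\frac1{p-1}}\Big)\qquad\text{for }0<r\le R/2.
\]
If $\Theta=1$, the same holds with $\omega(R)$ in place of $\omega_0(R)$.
\end{theorem}

\begin{theorem}[Homogeneous equation]\label{thm0}
Let $\omega_*(r)=r$ if $sp\ge p-2$, and $\omega_*(r)=(r^{sp}/\ell(r))^{1/(p-2)}$ if $sp<p-2$. If $\LL u=0$ in $B_R$, then
\[
\osc_{B_r}u\le C\,\frac{\omega_*(r)}{\omega_*(R)}\,N(u;R)\qquad\text{for }0<r\le R/2.
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thmS}\leavevmode
\begin{enumerate}
\item[(i)] If $q>1$ is not admissible, then for each $R\le\frac18$ there is an unbounded solution $u\ge0$ in $B_R$, with $f\in L^q(B_R)$, which vanishes outside $B_{R/8}$.
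\item[(ii)] In \eqref{harnack}, neither $\omega_0(R)$ nor $T(u;R)$ can be multiplied by a function of $R$ that tends to $0$ with $R$. For $T$, this is so even if $f=0$ and $u\ge0$ in $\R^d$.
\item[(iii)] If $q$ is admissible, there are $R,c>0$ such that for every small $r$ some solution in $B_R$ satisfies $N(u;R)+\|f\|_{L^q(B_R)}\le1$ and $\osc_{B_r}u\ge c\,\omega(r)$.
\item[(iv)] If $d\ge2$ and $sp<p-2$, then {\rm(iii)} holds with $f=0$ and with $\omega_*$ in place of $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lee--Ok--Song \cite[Theorem 1.2]{LOS} proved an interior Lipschitz estimate for $(-\Delta_p)^su=0$ for all $s,p$. For $\LL u=0$ and $d\ge2$, our results show that such an estimate holds if and only if $sp\ge p-2$. We leave open whether (iv) holds for $d=1$. Also, (iv) uses a different solution for each $r$; we do not exhibit a single non-Lipschitz solution with $f=0$.
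\end{remark}

\subsection{Related works}
For positive kernels, Harnack and H\"older estimates are due to Di Castro--Kuusi--Palatucci \cite{DKP1,DKP2}. See also \cite{Coz}, \cite{OS} for kernels of general order, and \cite{KMS} for Wolff potential bounds. For the linear operator $(-\Delta)^{s+\log}$, potentials and critical embeddings are studied in \cite{Ch} and boundary regularity in \cite{CCH2}.

For $(-\Delta_p)^su=f$, all H\"older exponents below $\min\{1,\Theta\}$ were obtained in \cite{BLS,GL}. For bounded $f$, Biswas--Topp \cite{BT} reached the endpoint when $sp\neq p-1$, and Xiao \cite{X} found the sharp modulus when $sp=p-1$. Gradient estimates with unbounded data are given in \cite{GJ,Rz}. The exponent $sp/(p-2)$ appears for fractional $p$-harmonic functions in \cite{BDLMS,BS}, although by \cite{LOS} it is not optimal there. These results assume a positive kernel comparable to $|z|^{-d-sp}$ and do not apply to $K$.

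\subsection{Strategy of the proof}\leavevmode

\textbf{$\bullet$ The logarithm is gained on every level set.} A set of measure $|B_r|$ interacts with its complement with strength at least $c\lambda(r)$. We use this fact in De Giorgi's iteration instead of a Sobolev inequality. The datum then enters through a rearranged Wolff-type potential with a logarithm in the denominator, which can converge for critical $q$. The growth lemma uses the good nonlocal term, in the spirit of \cite{CCV,Coz}.

\textbf{$\bullet$ Blow-up.} When $\Theta<1$ and $q<\infty$, a blow-up argument in the style of \cite{Se} reduces Theorem \ref{thmM} to a Liouville property of $(-\Delta_p)^s$.

\textbf{$\bullet$ Doubling of variables in weak form.} In the other cases we maximize a quotient of $u(x+h)-u(x)$, following Ishii--Lions \cite{IL} and \cite{BT}. We gain from the fact that two consecutive increments cannot both be nearly maximal. This pairing is a relative of the reflection in \cite{X}, where profiles like ours also appear. Since $f$ may be unbounded, we replace evaluation at the maximum point by a De Giorgi iteration on the set of near-maximum points.

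\textbf{$\bullet$ Effect of the negative part of the kernel.} Oscillating exterior values act through $K_-$ like a destabilizing linear term. Oscillations of period $r$ and amplitude $a$ balance this term when $\lambda(r)a^{p-1}\approx a$. This explains $\omega_*$.

\subsection{Outline}
Section \ref{s2} contains preliminaries. Section \ref{s3} proves local boundedness and Section \ref{s4} the Harnack inequality. Sections \ref{s5} and \ref{s6} prove Theorems \ref{thmM} and \ref{thm0}. The examples are in Section \ref{s7}.

\section{Preliminaries}\label{s2}
\noindent\textbf{Notation.}
\begin{enumerate}
\item[(i)] $\hat p=\min\{1,p-1\}$ and $a_*=\min\{1,sp/(p-1)\}$. Note that $\hat p+(p-2)_+=p-1$ and $a_*>s$.
\item[(ii)] Suprema, infima and oscillations are essential ones.
\item[(iii)] Unless stated otherwise, $c,C>0$ depend only on $d,s,p,q$ and on fixed auxiliary exponents. We write $A\approx B$ for $cB\le A\le CB$.
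\item[(iv)] In Sections \ref{s2}--\ref{s6}, $q$ is admissible, $R\le\frac18$, $u$ solves \eqref{eq} in $B_R$, and $f\in L^q(B_R)$ is extended by zero. We write $N=N(u;R)$ and $T=T(u;R)$.
\end{enumerate}

We use the standard inequalities, for $b,b'\in\R$ and $\delta>0$,
\begin{equation}\label{J}
J(b+\delta)-J(b)\approx\delta(|b|+\delta)^{p-2},\qquad |J(b)-J(b')|\le C|b-b'|^{\hat p}(|b|+|b'|)^{(p-2)_+}.
\end{equation}
For $0<\rho\le r\le\frac18$ we have $\lambda(r)\le(\rho/r)^{sp}\lambda(\rho)$, $\lambda(r/2)\approx\lambda(r)$, and
\begin{equation}\label{K}
K\ge cr^{-d}\lambda(r)\ \text{ in }B_{6r},\qquad \int_{\R^d}\min\Big\{1,\frac{|z|}r\Big\}^p|K(z)|\dd z+\int_{B_r^c}\Kb_r\le C\lambda(r).
\end{equation}
If $\phi$ is supported in a ball $B$, then by symmetry
\begin{equation}\label{split}
\begin{split}
\EE(u,\phi)={}&\iint_{\{x,y\in B,\ \phi(x)>\phi(y)\}}J(u(x)-u(y))(\phi(x)-\phi(y))K(x-y)\dd x\dd y\\
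&+\int_B\phi(x)\int_{B^c}J(u(x)-u(y))K(x-y)\dd y\dd x.
\end{split}
\end{equation}

\begin{lemma}\label{kernel}
Let $|x|\le\frac34R$ and $|y|\ge R$. Then
\[
\Kb_R(x-y)\approx\Kb_R(y),\qquad |K(x-y)|+R|\nabla K(x-y)|\le C\Kb_R(y).
\]
If also $||y|-1|\ge R$, then $K(x-y)$ has the sign of $1-|y|$ and $|K(x-y)|\ge c\Kb_R(y)$.
\end{lemma}
\begin{proof}
We have $|y|/4\le|x-y|\le2|y|$ and $|\log|x-y|-\log|y||\le3R/|y|$. Moreover $R/|z|\le C(R+|\log|z||)$ for $|z|\ge R/4$, as one sees by treating $|z|\ge\frac12$ and $|z|<\frac12$ separately. This gives the first two claims. If $||y|-1|\ge R$, then $1-|x-y|$ has the sign of $1-|y|$ and absolute value at least $R/4$. Hence $|\log|x-y||\ge cR$, which gives the last claim.
\end{proof}

In particular, $N(u(x+\cdot);R/2)\le CN$ for $|x|\le R/2$. Next, set
\[
f^\sharp(r)=\sup_{|E|\le|B_r|}\frac1{|B_r|}\int_E|f|,\qquad \WW(r)=\int_0^r\Big(\frac{f^\sharp(t)}{\lambda(t)}\Big)^{\frac1{p-1}}\frac{\mathrm dt}t .
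\]
The function $f^\sharp(r)$ is the mean of the decreasing rearrangement of $|f|$ over $(0,|B_r|)$, so it is nonincreasing. Therefore
\begin{equation}\label{sum}
\sum_{j\ge0}\Big(\frac{f^\sharp(2^{-j}r)}{\lambda(2^{-j}r)}\Big)^{\frac1{p-1}}\le C\WW(r).
\end{equation}
The inequalities of H\"older and Hardy give
\begin{equation}\label{hardy}
\|t^{d/q}f^\sharp\|_{L^\infty}+\|t^{d/q}f^\sharp\|_{L^q(\mathrm dt/t)}\le C\|f\|_q.
\end{equation}

\begin{lemma}\label{wolff}
$\WW(r)\le C\omega_0(r)\|f\|_q^{1/(p-1)}$ for $r\le\frac18$.
\end{lemma}
\begin{proof}
With $g=t^{d/q}f^\sharp$, the integrand is $t^\Theta(g/\ell)^{1/(p-1)}$. If $\Theta>0$, use $g\le C\|f\|_q$. Let $\Theta=0$. If $q(p-1)\le1$, then $\beta=1$. In this case use $\ell(t)\ge\ell(r)$ and the bound for $g$ in $L^{1/(p-1)}(\mathrm dt/t)$ given by \eqref{hardy}. If $q(p-1)>1$, use H\"older's inequality with exponent $q(p-1)$. The norm of $\ell^{-1/(p-1)}$ in the conjugate space on $(0,r)$ is $C\ell(r)^{-(2-p+1/q)/(p-1)}$, because $p<2+\frac1q$.
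\end{proof}

The only regularity result we import is the following. It is due to \cite[Theorem 1.4]{BLS} for $p\ge2$ and \cite[Theorem 1.1]{GL} for $p<2$; for this formulation see \cite[Lemma 2.2]{LOS}.

\begin{proposition}\label{known}
Let $0<b<a_*$, and let $v\in W^{s,p}_{\rm loc}(B_5)\cap L^\infty(B_5)$ be a weak solution of $(-\Delta_p)^sv=0$ in $B_5$ with finite tail. Then
\[
[v]_{C^b(B_4)}\le C\|v\|_{L^\infty(B_5)}+C\Big(\int_{B_5^c}|v|^{p-1}|y|^{-d-sp}\dd y\Big)^{\frac1{p-1}}.
\]
\end{proposition}

Apply this to $v(\Lambda\,\cdot)$ with $b>a$ and let $\Lambda\to\infty$. It follows that an entire solution with $|v|\le C(1+|x|)^a$, $0<a<a_*$, is constant.

\section{Caccioppoli inequality and local boundedness}\label{s3}
Let $B=B_\rho(x_0)\Subset B_R$ and $v=\pm u+\text{const}$. Put
\[
\tau^{p-1}=\frac1{\lambda(\rho)}\sup_{x\in B_{3\rho/4}(x_0)}\int_{B^c}\big(J(v(y))K(x-y)\big)_+\dd y .
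\]
Fix $\xi\in C_c^\infty(B_{3\rho/4}(x_0))$ with $0\le\xi\le1$, $|\nabla\xi|\le C/\rho$ and $\xi=1$ in $B_{\rho/2}(x_0)$. Let $V=\xi^pv_+$ and $E_k=\{V>k\}$.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $k\ge0$, $\delta>0$, $p\le b\le\infty$ and $\phi=\min\{(V-k)_+,\delta\}$. Then
\[
\iint_{B\times B}|\phi(x)-\phi(y)|^pK(x-y)\le C\delta\int_{E_k}\big(|f|+\lambda(\rho)\tau^{p-1}\big)+C\lambda(\rho)|E_k|^{1-\frac pb}\|v_+\|_{L^b(B)}^p.
\]
\end{lemma}
\begin{proof}
We test with $\phi$ and use \eqref{split}. Let $x,y\in B$ with $\Delta:=\phi(x)-\phi(y)>0$, and put $\ep=|\xi(x)-\xi(y)|$. Then $x\in E_k$, $v(x)>0$ and $\Delta\le V(x)-V(y)$.

If $v(x)\ge v(y)$, then $\Delta\le v(x)-v(y)+p\ep v(x)$. So either $v(x)-v(y)\ge\Delta/2$ or $\Delta\le2p\ep v(x)$. If $v(x)<v(y)$, then $V(x)>V(y)$ gives $\xi(x)>\xi(y)$ and
\[
\Delta\le p\,\xi(x)^{p-1}\ep v(x),\qquad v(y)-v(x)\le p\ep v(y)/\xi(x).
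\]
In all cases
\[
J(v(x)-v(y))\Delta\ge c\Delta^p-C\ep^p\big(v_+(x)^p+v_+(y)^p\big).
\]
Write $y=x+z$ and integrate the last term first over $x\in E_k$, using H\"older's inequality. Then integrate in $z$, using \eqref{K}. This produces the last term in the statement.

For $x\in E_k$ and $y\notin B$, considering the two signs of $K=K(x-y)$ separately gives
\[
-J(v(x)-v(y))K\le C\big(J(v(y))K\big)_++Cv(x)^{p-1}K_- .
\]
Since $\phi\le\min\{\delta,v_+\}$ and $\int K_-\le C\lambda(\rho)$, the lemma follows.
\end{proof}

\begin{proposition}[De Giorgi lemma]\label{DG}
The function $u$ is locally bounded in $B_R$. With $\nu=|B\cap\{v>0\}|/|B|$,
\[
\sup_{B_{\rho/2}(x_0)}v\le C\WW(\rho)+C\nu^{\frac s{2d}}\Big(\tau+\sup_Bv_+\Big).
\]
\end{proposition}
\begin{proof}
Suppose $|E_k|\le|B_r|$ with $r\le\rho/8$. For $x\in E_{k+\delta}$ we have $\phi(x)=\delta$, while $\phi=0$ on at least half of $B_{2r}(x)\subset B$. So the left side in Lemma \ref{cacc} is at least $c\delta^p\lambda(r)|E_{k+\delta}|$. With $H_b=(\fint_Bv_+^b)^{1/b}$ we get
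\begin{equation}\label{level}
\frac{|E_{k+\delta}|}{|B_r|}\le\frac C{\delta^{p-1}}\Big(\frac{f^\sharp(r)}{\lambda(r)}+\Big(\frac r\rho\Big)^{sp}\tau^{p-1}\Big)+\frac C{\delta^p}\Big(\frac r\rho\Big)^{sp-\frac{dp}b}H_b^p .
\end{equation}

Assume $u\in L^b_{\rm loc}$ for some finite $b\ge p$, and in this paragraph let constants depend on $v,B,b$. Then $|E_k|\le Ck^{-b}$. For large $k$, \eqref{level} with $\delta=k$ and $r=Ck^{-b/d}$ gives
\[
|E_{2k}|\le Ck^{-b}\big(k^{1-p}+k^{-sp^2/d}\big),
\]
since $f^\sharp/\lambda$ is bounded by \eqref{sum}. So the local integrability exponent increases by a fixed amount. Starting from $b=p$, we obtain $u\in L^b_{\rm loc}$ for all $b<\infty$.

Now fix $b=\max\{p,2d/s\}$. Suppose $|E_{k_0}|\le|B_{r_0}|$ with $r_0\le\rho/8$. Put $r_j=2^{-j}r_0$ and
\[
k_{j+1}=k_j+C_1\Big(\frac{f^\sharp(r_j)}{\lambda(r_j)}\Big)^{\frac1{p-1}}+C_1\Big(\frac{r_j}\rho\Big)^{\frac s2}(\tau+H_b).
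\]
If $C_1$ is large, \eqref{level} gives $|E_{k_j}|\le|B_{r_j}|$ for all $j$ by induction. By \eqref{sum},
\[
V\le k_0+C\WW(\rho)+C(r_0/\rho)^{s/2}(\tau+H_b).
\]
Taking $k_0$ large proves local boundedness. If $0<\nu\le8^{-d}$, take $k_0=0$ and $r_0=\nu^{1/d}\rho$ to get the estimate. For other $\nu$ it is trivial.
\end{proof}

\begin{proposition}[Local boundedness]\label{sup}
$\sup_{B_{R/2}}|u|\le C(N+\WW(R))$.
\end{proposition}
\begin{proof}
Let $\frac R2\le R_1<R_2\le\frac34R$, $\rho=R_2-R_1$ and $x_0\in B_{R_1}$. Take $v=\pm u-k$ with $k=C_1(R/\rho)^{d/(p-1)}N$ and $C_1\ge1$. Then $\nu\le C_1^{1-p}$. Also $\tau\le Ck$, by \eqref{K}, Lemma \ref{kernel} and the bound $|K(z)|\le C\rho^{-d}\lambda(\rho)$ for $|z|\ge\rho/4$. For large $C_1$, Proposition \ref{DG} yields
\[
\sup_{B_{R_1}}|u|\le\frac12\sup_{B_{R_2}}|u|+C\Big(\frac R{R_2-R_1}\Big)^{\frac d{p-1}}N+C\WW(R).
\]
We iterate along radii whose gaps decrease geometrically with ratio close to $1$, as in \cite[Lemma 1.1]{GG}. This removes the first term on the right.
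\end{proof}

\section{Growth lemma and Harnack inequality}\label{s4}

\begin{proposition}[Growth lemma]\label{growth}
There is $\ep_0=\ep_0(d,s,p)\in(0,1)$ with the following property. If $u\ge0$ in $B_R$, $0<k\le\ep_0N$ and $T+\WW(R)\le\ep_0k$, then $u\ge k/2$ in $B_{R/4}$.
\end{proposition}
\begin{proof}
Let $\xi$ be the cut-off of Section \ref{s3} for the ball $B_R$. Let $\phi=(2k\xi-u)_+$ in $B_R$ and $\phi=0$ outside. We bound $-\EE(u,\phi)$ from below using \eqref{split}.

Let $x,y\in B_R$ with $\phi(x)>\phi(y)$, so that $0\le u(x)\le2k$. If $u(y)<u(x)$, then both $u(x)-u(y)$ and $\phi(x)-\phi(y)$ are at most $2k|\xi(x)-\xi(y)|$. These pairs contribute at least $-Ck^p\lambda(R)R^d$. The other pairs contribute nonnegative amounts. If $u(y)\ge4k$, then $\phi(y)=0$ and $J(u(y)-u(x))\ge cu(y)^{p-1}$. By \eqref{K}, such pairs contribute at least
\[
c\lambda(R)\Big(\fint_{B_R}u^{p-1}-(4k)^{p-1}\Big)\int\phi .
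\]
Now let $\phi(x)>0$ and $y\notin B_R$. Put $S=\{u<0,\ |y|<1+R\}\cup\{u>0,\ |y|>1-R\}$. By Lemma \ref{kernel},
\[
J(u(y)-u(x))K(x-y)\ge\big(c|u(y)|^{p-1}-C|u(y)|^{p-1}\mathbf 1_S(y)-Ck^{p-1}\big)\Kb_R(y).
\]
Finally, $\int|f|\phi\le CkR^d\lambda(R)\WW(R)^{p-1}$ by \eqref{sum}. Since $T+\WW(R)\le k$ and $\phi\le2k$, these estimates give $N^{p-1}\int\phi\le Ck^pR^d$. Hence
\[
|B_{R/2}\cap\{u<k\}|\le C\ep_0^{p-1}R^d.
\]

Apply Proposition \ref{DG} to $v=k-u$ in $B_{R/2}$. For $y\notin S$ we have $u(y)K(x-y)\ge0$, and so $J(v(y))K\le k^{p-1}|K|$. Therefore $\tau\le C(k+T)\le Ck$, and
\[
k-\inf_{B_{R/4}}u\le C\ep_0k+C\ep_0^{s(p-1)/(2d)}k\le k/2
\]
for small $\ep_0$.
\end{proof}

\begin{remark}\label{onlylow}
This proof, including the application of Proposition \ref{DG} to the function $k-u\le k$, uses the equation only with test functions that vanish on $\{u\ge2k\}$.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{thmH}.}
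We may assume $N>0$. Take $k=\ep_0N$ in Proposition \ref{growth}. Either $\ep_0^2N<T+\WW(R)$, or $\ep_0N\le2\inf_{B_{R/4}}u$. In both cases $N\le C(\inf_{B_{R/4}}u+T+\WW(R))$. Proposition \ref{sup} and Lemma \ref{wolff} finish the proof.\qed

\section{H\"older continuity}\label{s5}

\begin{proposition}[Oscillation estimate]\label{osc}
Let $0<a<a_*$. For $0<r\le R/2$,
\[
\osc_{B_r}u\le Ch(r),\qquad h(r):=\Big(\frac rR\Big)^aN+\sup_{r\le\rho\le R}\Big(\frac r\rho\Big)^a\WW(\rho).
\]
\end{proposition}
\begin{proof}
Note that $\WW\le h$ and $h(\rho)\le(\rho/r)^ah(r)$ for $r\le\rho\le R$. Suppose the claim fails along solutions $u_n$ in $B_{R_n}$, at radii $r_n'$. Choose $r_n\in[r_n',R_n/2]$ at which $\osc_{B_r}u_n/h_n(r)$ is at least half of its supremum over this interval. With $o_n=\osc_{B_{r_n}}u_n$ we then have
\[
\frac{o_n}{h_n(r_n)}\to\infty,\qquad \osc_{B_\rho}u_n\le2\Big(\frac\rho{r_n}\Big)^ao_n\quad\text{for }r_n\le\rho\le\frac{R_n}2 .
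\]
By Proposition \ref{sup}, $o_n\le Ch_n(R_n)$. Hence $\Lambda_n:=R_n/(2r_n)\to\infty$.

Let $m_n=\fint_{B_{r_n}}u_n$ and $v_n=(u_n(r_n\cdot)-m_n)/o_n$. Then $|v_n|\le2(1+|x|)^a$ in $B_{\Lambda_n}$, and $v_n$ solves an equation with kernel
\[
K_n(z)=\Big(1-\frac{\log|z|}{\ell(r_n)}\Big)|z|^{-d-sp}
\]
and right-hand side $f_n(r_n\cdot)/(\lambda(r_n)o_n^{p-1})$. For each fixed $\Lambda\ge1$ we have $\WW_n(\Lambda r_n)/o_n\to0$. By \eqref{sum}, the right-hand sides tend to $0$ in $L^1_{\rm loc}$. By Lemma \ref{kernel} and Proposition \ref{sup}, locally uniformly in $x$,
\begin{equation}\label{far}
\int_{|y|>\Lambda_n}|v_n(y)|^{p-1}|K_n(x-y)|\dd y\le C\frac{\lambda(R_n)}{\lambda(r_n)}\Big(\frac{h_n(R_n)}{o_n}\Big)^{p-1}\le C\Lambda_n^{a(p-1)-sp}\to0 .
\end{equation}
Consequently $\tau+\sup_Bv_+\le C(\Lambda)o_n$ for $v=\pm(u_n-m_n)$ and $B=B_{\Lambda r_n}$.

Apply Lemma \ref{cacc} to these functions, with $k=0$, $b=\infty$ and $\delta=C(\Lambda)o_n$. It shows that the $K_n$-energies of $v_n$ are bounded on every ball. So $v_n$ is bounded in $W^{s,p}_{\rm loc}$, and a subsequence converges a.e.\ to some $v_\infty\in W^{s,p}_{\rm loc}(\R^d)$.

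We pass to the limit in the weak formulation with $\phi\in C_c^\infty$. By H\"older's inequality and the energy bound, the region $|x-y|<\ep$ contributes an amount that tends to $0$ with $\ep$, uniformly in $n$. On the rest we use \eqref{far} and dominated convergence, since $a(p-1)<sp$. Thus $(-\Delta_p)^sv_\infty=0$ in $\R^d$. By Proposition \ref{known}, $v_\infty$ is constant. Its mean over $B_1$ is zero, so $v_\infty=0$.

Finally, apply Proposition \ref{DG} to $\pm(u_n-m_n)-o_n/4$ in $B_{2r_n}$. Here $\nu\to0$, so $\limsup_n\sup_{B_1}|v_n|\le\frac14$. This contradicts $\osc_{B_1}v_n=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmM} for $\Theta<1$ and $q<\infty$.}
Here $\Theta<a_*$. For $a\in(\Theta,a_*)$ we have $(r/\rho)^a\le C\omega_0(r)/\omega_0(\rho)$ whenever $r\le\rho\le\frac18$. Now combine Proposition \ref{osc} and Lemma \ref{wolff}.\qed

\section{Endpoint and Lipschitz estimates}\label{s6}
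Four cases remain:
\begin{align*}
&\text{(A) } sp<p-1,\ q=\infty; &&\text{(B) } sp<p-2,\ f=0;\\
&\text{(C) } sp=p-2,\ f=0; &&\text{(D) either }\Theta\ge1,\text{ or }sp>p-2\text{ and }f=0.
\end{align*}
In case (D) put $\sigma=sp-(p-2)_+>0$ and $\iota=\min\{\sigma,1\}/16$. Fix $\sigma_0$ with $(sp-p+1)_+<\sigma_0<\sigma$, and define
\[
\hat f(t)=\sigma_0\int_0^t\Big(\frac rt\Big)^{\sigma_0}f^\sharp(r)\frac{\mathrm dr}r,\qquad F(t)=\frac{\hat f(t)}{t^{p-1}\lambda(t)} .
\]
Then $t^{\sigma_0}\hat f(t)$ is nondecreasing, and
\begin{equation}\label{fhat}
f^\sharp(r)\le\max\{1,t/r\}^{\sigma_0}\hat f(t)\qquad\text{for all }r,t>0.
\end{equation}
If $\Theta\ge1$, then $d/q\le sp-p+1<\sigma_0$. By Minkowski's inequality, \eqref{hardy} then holds for $\hat f$ too. In particular $F$ is bounded on $(0,R)$.

\subsection{Normalization}
Let $\NN=N+(\|f\|_\infty/\lambda(R))^{1/(p-1)}$ in cases (A)--(C), and $\NN=N+R\sup_{(0,R)}F^{1/(p-1)}$ in case (D). We may assume $\NN>0$. In all cases $\WW(r)\le C\NN(r/R)^{a_*}$ for $r\le R$.

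Let $R'=R/16$. Until the end of the proof of Proposition \ref{main}, we replace $u,f,K,\lambda$ by
\[
\frac{u(R'x)}\NN,\qquad\frac{f(R'x)}{\NN^{p-1}\lambda(R')},\qquad\frac{1-\ep\log|z|}{|z|^{d+sp}},\qquad\frac{1-\ep\log t}{t^{sp}},\qquad\text{where }\ep=\frac1{\ell(R')}\le\frac14 .
\]
The equation keeps its form. In case (A) we now have $|f|\le1$. In case (D), $F$ becomes $(R'/\NN)^{p-1}F(R'\cdot)\le1$.

Let $e=0$ in cases (A)--(C) and $e=1$ in case (D). Fix $a\in(s,a_*)$ with
\begin{equation}\label{a}
e+\hat p+a(p-2)_+>sp .
\end{equation}
This is possible because \eqref{a} holds at $a=a_*$. Indeed, if $sp<p-1$ then $\hat p+a_*(p-2)_+>a_*(p-1)=sp$, and otherwise the left side equals $p$. Propositions \ref{sup} and \ref{osc}, the latter with varying centres, and Lemma \ref{kernel} give
\begin{equation}\label{norm}
\|u\|_{C^a(B_4)}\le C,\qquad\sup_{|x|\le3}\int_{B_4^c}\big(1+|u(y)|^{p-1}\big)(|K|+|\nabla K|)(x-y)\dd y\le C.
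\end{equation}

Define $m(t)$ to be $\lambda(t)^{-1/(p-1)}$, $\lambda(t)^{-1/(p-2)}$, $t$ and $tM(t)$ in cases (A), (B), (C) and (D) respectively, where
\[
M(t)^{p-1}=\frac4{p-1}+\int_t^1\big(r^\iota+F(r)\big)\frac{\mathrm dr}r .
\]
In cases (A) and (B), $tm'/m$ tends to a number in $(s,1)$ as $t\to0$, uniformly in $\ep$. In case (D), $\frac12\le tm'/m\le1$. So there is $t_0=t_0(s,p)\le\frac12$ such that
\begin{equation}\label{m1}
s/2\le tm'(t)/m(t)\le1\quad\text{and}\quad m(t)\ge ct\qquad\text{for }t\le t_0,
\end{equation}
and such that $tm'/m\le1-c$ on $(0,t_0]$ in cases (A) and (B).

Put $\theta(t)=1$ in cases (A)--(C), and $\theta(t)=(t^\iota+F(t))/M(t)^{p-1}$ in case (D). In the latter case $ct^{2\iota}\le\theta\le C$. Also $F\ge cF(t)$ on $[t,2t]$, so $M(2t)^{p-1}\le(1-c\theta(t))M(t)^{p-1}$. Thus there is $c_1>0$ with $c_1\theta\le1-2^{s-1}<\frac12$ such that
\begin{equation}\label{m2}
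m(2t)\le2(1-c_1\theta(t))\,m(t)\qquad\text{for }2t\le t_0,\text{ in cases (A), (B), (D).}
\end{equation}

\subsection{The main estimate}
\begin{proposition}\label{main}
In each of the four cases, $|u(h)-u(0)|\le Cm(|h|)$ for $|h|\le t_0$.
\end{proposition}
\begin{proof}
For $\mu>0$ let $\varpi(t)=m(t)+\mu t^s$. This function also satisfies \eqref{m1} and \eqref{m2}. Since $a>s$, the function
\[
S(x)=\sup_{0<|h|\le t_0}\frac{u(x+h)-u(x)}{\varpi(|h|)}
\]
is bounded in $B_2$. We show that $S(0)<L_0$ for a constant $L_0$ independent of $\mu$. Letting $\mu\to0$ and applying this to $\pm u$ proves the proposition.

Fix $\kappa\in(0,\frac12]$ such that $4\kappa(p+1)$ is at most $p-1$ in case (A), at most $p-2$ in cases (B) and (C), and at most $\sigma$ in case (D). Suppose that $S(0)\ge L_0$, with $L_0$ large.

\smallskip\noindent\textbf{Step 1} (a maximal increment).
There is $x_1\in B_1$ such that $L:=S(x_1)\ge L_0$ and $S\le2L$ on $B:=\overline{B_\rho(x_1)}$, where $\rho=L^{-\kappa}$. This is the doubling argument of \cite{PQS}. Starting at $0$, move within distance $S^{-\kappa}$ to a point where $S$ more than doubles, as long as this is possible. The total displacement is at most $\sum_j(2^jL_0)^{-\kappa}<1$, and the process stops because $S$ is bounded. In particular,
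\begin{equation}\label{two}
|u(x)-u(y)|\le2L\varpi(|x-y|)\qquad\text{for }x,y\in B,\ |x-y|\le t_0 .
\end{equation}

The quotient defining $S$ extends continuously by $0$ to $h=0$. So
\[
\frac{u(x+h)-u(x)}{\varpi(|h|)}-32L\frac{|x-x_1|^2}{\rho^2}
\]
attains its maximum $L_1\in[L,2L]$ over $x\in B$, $0<|h|\le t_0$. From now on $(\bar x,h)$ is a maximum point and $t=|h|$. With $\Psi(x)=L_1+32L|x-x_1|^2/\rho^2$,
\begin{equation}\label{max}
u(x+z)-u(x)\le\Psi(x)\varpi(|z|)\qquad\text{for }x\in B,\ |z|\le t_0 .
\end{equation}
Write $\theta=\theta(t)$ and set
\[
Z=L\varpi(t),\quad\eta=\frac{c_1\theta Z}8\le\frac Z{16},\quad\psi=\varpi(t)\Psi,\quad w=u(\cdot+h)-u,\quad D=\psi-w .
\]
On $B$ we have $D\ge0$, $\psi\ge Z$ and $|\nabla\psi|\le CZ/\rho$. Moreover $D(\bar x)=0$, while $D\ge Z$ where $|x-x_1|\ge\rho/4$. So for $0<k\le\eta$ the set
\[
E_k=\{x\in B:D(x)<k\}
\]
is a nonempty open subset of $B_{\rho/4}(x_1)$, on which $Z-\eta\le w\le2Z$. From $cLt\le Z\le w(\bar x)\le C$ we get
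\begin{equation}\label{small}
t\le C/L,\qquad\rho^{-1}\le Ct^{-\kappa},\qquad t|\nabla\psi|\le Ct^{3/8}\eta\ \text{ on }B.
\end{equation}

\smallskip\noindent\textbf{Step 2} (testing the equation).
Define
\begin{gather*}
G(x,y)=J(u(x+h)-u(y+h))-J(u(x)-u(y)),\\
\GG_k(x)=\int_{B_{\rho/4}(x)\setminus E_k}G(x,y)_+K(x-y)\dd y .
\end{gather*}
The two arguments of $J$ differ by $w(x)-w(y)$. Put $X=\rho^{-p-1}Z^{\hat p}$. We claim that for $0<\delta<k\le\eta$,
\begin{equation}\label{test}
\int_{E_{k-\delta}}\GG_k\le CX\Big(\frac Z\delta\Big)^e|E_k|+\int_{E_k}|f(\cdot+h)-f| .
\end{equation}

Let $\phi=\min\{1,(k-D)_+/\delta\}$ in $B$ and $\phi=0$ outside. Split $K=K_0+K_1$ with $K_0=\chi(\cdot/\rho)K\ge0$, where $\chi\in C_c^\infty(B_{1/2})$ is radial, $0\le\chi\le1$ and $\chi=1$ in $B_{1/4}$. Let $g(x)=\int J(u(x)-u(y))K_1(x-y)\dd y$. Testing with $\phi(\cdot-h)-\phi$ gives
\[
\iint_{\{\phi(x)>\phi(y)\}}G(x,y)(\phi(x)-\phi(y))K_0(x-y)=\int\big(f(\cdot+h)-f\big)\phi-\int\big(g(\cdot+h)-g\big)\phi .
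\]
By \eqref{J} and \eqref{norm}, on $E_k$ we have $|g(\cdot+h)-g|\le C\rho^{-p-1}(|w|^{\hat p}+t)\le CX$.

In the double integral, $x\in E_k$, $y\in B$ and $D(y)>D(x)$. If $G(x,y)<0$, then also $w(y)>w(x)$. The positive numbers $D(y)-D(x)$ and $w(y)-w(x)$ add up to $\psi(y)-\psi(x)\le CZ|x-y|/\rho$. So by \eqref{J} and \eqref{norm}, for such pairs,
\[
|G(x,y)|(\phi(x)-\phi(y))\le C\Big(\frac{Z|x-y|}\rho\Big)^{\hat p}|x-y|^{a(p-2)_+}\Big(\frac{Z|x-y|}{\rho\delta}\Big)^e .
\]
By \eqref{a}, these pairs contribute at least $-CX(Z/\delta)^e|E_k|$. Among the other pairs we keep those with $x\in E_{k-\delta}$ and $y\in B_{\rho/4}(x)\setminus E_k$, where $\phi(x)-\phi(y)=1$. This proves \eqref{test}.

\smallskip\noindent\textbf{Step 3} (a lower bound).
Let $\Gamma=\theta Z^{p-1}\lambda(t)$ in cases (A), (B), (D), and $\Gamma=Z^{p-1}t^{-sp}$ in case (C). We claim that
\begin{equation}\label{gain}
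\GG_k(x)\ge\GG_\eta(x)\ge c\Gamma\qquad\text{for }x\in E_\eta,\ k\le\eta .
\end{equation}
Observe that if $w(x)-w(y)\ge4\eta$ and $|\psi(x)-\psi(y)|\le\eta$, then $y\notin E_\eta$.

\emph{Cases {\rm(A), (B), (D)}.} For $y\in B_t(x)$ and $i=0,1,2,3$, put
\[
y_i=y+ih,\qquad\Delta_i=w(x)-w(y_i),\qquad b_i=u(x)-u(y_i).
\]
By \eqref{small} and \eqref{two}, $y_i\in B_{\rho/4}(x)$, $|\psi(x)-\psi(y_i)|\le\eta$ and $|b_i|+|\Delta_i|\le CZ$. By \eqref{max} and \eqref{m2},
\[
w(y_i)+w(y_{i+1})=u(y_i+2h)-u(y_i)\le2(1-c_1\theta)\psi(y_i).
\]
Since $w(x)\ge\psi(x)-\eta$, this gives $\Delta_i+\Delta_{i+1}\ge2c_1\theta Z-4\eta=12\eta$.

Some index $i$ satisfies both $\Delta_i\ge4\eta$ and $|b_i|+\Delta_i\ge Z/4$. This is clear if some $\Delta_i\ge Z/4$. Otherwise $b_i-b_{i+1}=w(x)-\Delta_i\ge Z/2$ for $i\le2$, so at most one index has $|b_i|<Z/4$. One of the pairs $\{0,1\}$, $\{2,3\}$ avoids that index, and it contains the required $i$.

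For this $i$ we have $y_i\notin E_\eta$ and, by \eqref{J}, $G(x,y_i)\ge c\eta Z^{p-2}$. Integrate over $y\in B_t(x)$ and use $K\ge ct^{-d}\lambda(t)$ in $B_{4t}$. This gives \eqref{gain}.

\emph{Case {\rm(C)}.} Let $n$ be the least positive integer with $u(x+nh)-u(x)\le nZ/2$. Since $|u|\le C$ in $B_4$ and $Z\ge Lt$, such $n$ exists and $nt\le C/L$. Also $n\ge2$, because $w(x)>Z/2$. For large $L$, the ball $B_{2nt}(x)$ lies in $B_{\rho/4}(x)$, and $|\psi-\psi(x)|\le\eta$ on it.

By \eqref{two} and \eqref{m1}, there is $c_2\in(0,1)$ such that
\[
|u(x+ih+z)-u(x+ih)|\le nZ/48\qquad\text{for }|z|\le c_2nt,\ 0\le i\le n.
\]
Let $n'=\lceil n/2\rceil$, so that $n-n'\ge n/3$. By minimality of $n$, $u(x+ih)-u(x)>iZ/2$ for $n'\le i<n$. Hence $u-u(x)\ge nZ/8$ on the balls $B_{c_2nt}(x+ih)$, $n'\le i<n$. For $|z|\le c_2nt$ we also get
\[
\sum_{i=n'}^{n-1}w(x+ih+z)=u(x+nh+z)-u(x+n'h+z)\le(n-n')\frac Z2+\frac{nZ}{24}\le\frac58(n-n')Z .
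\]
So on one of these balls the mean of $w(x)-w$ is at least $5Z/16$. As $w(x)-w\le4Z$, it exceeds $Z/4\ge4\eta$ on a fixed fraction of that ball. There $G(x,\cdot)\ge cZ(nZ)^{p-2}$, since $p>2$. Thus $\GG_\eta(x)\ge cZ(nZ)^{p-2}(nt)^{-sp}=c\Gamma$, because $sp=p-2$.

\smallskip\noindent\textbf{Step 4} (conclusion in cases (A)--(C)).
Here $e=0$. Take $k=\eta$ in \eqref{test} and let $\delta\to0$. With \eqref{gain} this gives $\Gamma\le C(X+\|f\|_\infty)$. In case (A), $\Gamma\ge L^{p-1}$ and $X\le CL^{\kappa(p+1)}$. In cases (B) and (C), $f=0$, $\Gamma\ge L^{p-2}Z$ and $X=L^{\kappa(p+1)}Z$. By the choice of $\kappa$, both are impossible for large $L$.

\smallskip\noindent\textbf{Step 5} (small level sets in case (D)).
Let $0<\delta<k\le\eta$ and $r\le t/4$. Suppose that $|E_k|\le|B_r|$ and $12r\sup_B|\nabla\psi|\le\delta$. We claim that
\begin{equation}\label{gain2}
\GG_k(x)\ge c\Gamma\Big(\frac\delta\eta\Big)^p\Big(\frac tr\Big)^\sigma\qquad\text{for }x\in E_{k-\delta}.
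\end{equation}
Let $y\in B_{2r}(x+4rh/t)\setminus E_k$. This set has measure at least $|B_r|$. We have $|x-y|\le6r$, so $w(x)-w(y)\ge\delta/2$. Also $|x+h-y|\le t-2r$, and $\varpi(t-2r)\le(1-sr/t)\varpi(t)$ by \eqref{m1}. So \eqref{max} and \eqref{small} give
\[
u(y)-u(x)=w(x)-\big(u(x+h)-u(y)\big)\ge\psi(x)-\eta-\Big(1-\frac{sr}t\Big)\psi(y)\ge\frac{sr}{2t}Z-\eta .
\]
Together with \eqref{two}, this yields $c(\delta/\eta)(r/t)Z\le|u(x)-u(y)|+\delta\le CZ$. By \eqref{J},
\[
G(x,y)\ge c\,\eta Z^{p-2}(\delta/\eta)^p(r/t)^{(p-2)_+}.
\]
Since $K(x-y)\ge cr^{-d}(t/r)^{sp}\lambda(t)$, we obtain \eqref{gain2}.

\smallskip\noindent\textbf{Step 6} (conclusion in case (D)).
From $Z\ge LtM(t)$ and the definition of $\theta$ we get $\Gamma\ge L^{p-1}\hat f(t)$. Moreover,
\[
\frac{XZ}{\eta\Gamma}\le\frac{C\rho^{-p-1}}{\theta^2Z^{(p-2)_+}\lambda(t)}\le Ct^{\sigma-4\iota-\kappa(p+1)}\le Ct^{\sigma/2}.
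\]
Hence, if $|E_k|\le|B_r|$, then \eqref{test} and \eqref{fhat} give
\begin{equation}\label{test2}
\int_{E_{k-\delta}}\GG_k\le C\Gamma|B_r|\Big(t^{\sigma/2}\frac\eta\delta+L^{1-p}\max\{1,t/r\}^{\sigma_0}\Big).
\end{equation}

Let $r_j=2^{-j}t/4$ for $j\in\mathbb Z$, and choose $n\le C\log\frac1t$ with $r_{-n}\ge1$. Put
\[
\delta_j=\frac\eta{4n}\quad(-n\le j<0),\qquad\delta_j=\frac\eta{8(j+1)^2}\quad(j\ge0),\qquad k_{-n}=\eta,\quad k_{j+1}=k_j-\delta_j .
\]
Then $k_j>\eta/2$ for all $j$. We show by induction that $|E_{k_j}|\le|B_{r_j}|$. This holds for $j=-n$. Assume it holds for $j$. If $j<0$, then \eqref{gain} and \eqref{test2} give
\[
|E_{k_{j+1}}|\le C\big(nt^{\sigma/2}+L^{1-p}\big)|B_{r_j}|.
\]
If $j\ge0$, then Step 5 applies thanks to \eqref{small}, and \eqref{gain2} and \eqref{test2} give
\[
|E_{k_{j+1}}|\le C(j+1)^{2p+2}2^{-j(\sigma-\sigma_0)}\big(t^{\sigma/2}+L^{1-p}\big)|B_{r_j}|.
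\]
Recall that $t\le C/L$ and $\sigma_0<\sigma$. So for large $L_0$ both bounds are at most $2^{-d}|B_{r_j}|$, uniformly in $j$. This completes the induction and gives $|E_{\eta/2}|=0$. That is impossible for a nonempty open set.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{thmM} and \ref{thm0}.}
We return to the original variables. For $r\ge t_0R'$ use Proposition \ref{sup}. For $r<t_0R'$, Proposition \ref{main} gives $\osc_{B_r}u\le C\NN m(r/R')$. When $f=0$ in cases (B)--(D), this is Theorem \ref{thm0}, since $M$ is then bounded. In case (A) it is Theorem \ref{thmM}. For $\Theta\ge1$ it gives
\[
\osc_{B_r}u\le Cr\Big(\frac NR+I^{\frac1{p-1}}\Big),\qquad I:=\sup_{(0,R)}F+\int_r^RF(t)\frac{\mathrm dt}t .
\]
Here $F(t)=t^{d/q}\hat f(t)\cdot t^{(\Theta-1)(p-1)}/\ell(t)$. By \eqref{hardy} for $\hat f$, and H\"older's inequality in the second case below,
\[
I\le C\|f\|_q\times\begin{cases}R^{(\Theta-1)(p-1)}/\ell(R)&\text{if }\Theta>1,\\ \ell(R)^{-1/q}&\text{if }\Theta=1,\ q<\infty,\\ \log\ell(r)&\text{if }\Theta=1,\ q=\infty.\end{cases}
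\]
This gives the remaining cases of Theorem \ref{thmM}.\qed

\section{Counterexamples}\label{s7}
The four constructions below prove Theorem \ref{thmS}.

\subsection{Sums of bumps}
Fix an integer $n\ge\max\{2,\frac1{p-1}\}$. Let $\varphi(x)=c_0\int_{|x|}^\infty(t-\frac12)_+^n(1-t)_+^n\dd t$, with $c_0$ chosen so that $\varphi=1$ in $B_{1/2}$. We claim that
\begin{equation}\label{sph}
\Big|\fint_{|z|=t}J(\varphi(x)-\varphi(x+z))\Big|\le Ct^p\qquad\text{for }x\in\R^d,\ 0<t\le1 .
\end{equation}
Let $\delta$ be the distance from $x$ to the complement of $\{\frac12<|y|<1\}$. If $t\ge\delta$, the integrand is $O(t^{(n+1)(p-1)})$. If $t<\delta$, then $\varphi(x+z)-\varphi(x)=\nabla\varphi(x)\cdot z+O(\delta^{n-1}t^2)$ and $|\nabla\varphi(x)|\approx\delta^n$. The mean of $J(\nabla\varphi(x)\cdot z)$ vanishes, and $|z_1|^{p-2}$ is integrable on the sphere. So \eqref{J} bounds the mean by $C\delta^{n-1}t^2(\delta^nt)^{p-2}$. Since $n(p-1)\ge1$, \eqref{sph} follows in both cases.

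\begin{lemma}\label{bumps}
Let $r_k=8^{-k}$ and $\varphi_k=\varphi(\cdot/r_k)$. Let $u=\sum_{k\ge1}a_k\varphi_k$ be a finite sum with $a_k\ge0$, having a single term if $q=\infty$. Then $u$ solves \eqref{eq} in $B_{1/8}$ with
\[
\|f\|_{L^q(B_{1/8})}\le C\big\|\big(k\,a_k^{p-1}r_k^{d/q-sp}\big)_k\big\|_{\ell^q}.
\]
\end{lemma}
\begin{proof}
Let $r_j/4\le|x|<2r_j$. In $B_{r_j/8}(x)$ only $\varphi_j$ can be nonconstant. By \eqref{sph}, this ball contributes at most $Ca_j^{p-1}\lambda(r_j)$ to $|\LL u(x)|$. The truncated integrals converge boundedly, so $u$ is a weak solution with $f=\LL u$. Next,
\[
\int_{|x-y|>r_j/8}|\varphi_k(x)-\varphi_k(y)|^{p-1}|K(x-y)|\dd y\le C\lambda(r_k)\min\{1,r_k/r_j\}^{d+sp}.
\]
Indeed, the integrand vanishes for $|x-y|<r_k/4$ if $k<j$, and for $|y|>r_k$ if $k>j$. For $\ep>0$ and $b_k\ge0$ we have $(\sum b_k)^{p-1}\le C_\ep\sum8^{\ep|k-j|}b_k^{p-1}$. Therefore
\[
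r_j^{d/q}|f(x)|\le C\sum_k\Big[8^{\ep|k-j|}\Big(\frac{r_j}{r_k}\Big)^{d/q}\min\Big\{1,\frac{r_k}{r_j}\Big\}^{d+sp}\Big]a_k^{p-1}\lambda(r_k)r_k^{d/q}.
\]
For a single term we may take $\ep=0$, which settles $q=\infty$. If $q<\infty$ and $\ep$ is small, the bracket is at most $8^{-c|k-j|}$. Young's inequality for sequences finishes the proof.
\end{proof}

Let $q$ be non-admissible. Then $q<\infty$ and $sp<d$. For $k\ge k_0$, take $a_k=1$ if $\Theta<0$, and $a_k=1/(k\log k)$ if $\Theta=0$. In the second case $q(p-2)\ge1$. So in both cases the sequence in Lemma \ref{bumps} lies in $\ell^q$. The energy of $\varphi_k$ is at most $Cr_k^d\lambda(r_k)$, so the series converges in $L^p$ and in energy. Taking a weak limit of the right-hand sides, we see that the sum is a solution with $f\in L^q$. It is unbounded. With $k_0$ large, this proves (i).

Let $q$ be admissible and $j\ge1$. If $\beta=1$, take the single term $a_j=\omega_0(r_j)$. If $\beta<1$, take $a_k=j^{-(1+1/q)/(p-1)}$ for $j\le k<2j$. In both cases $u\ge0$ vanishes outside $B_{r_j}$, $\max u\approx\omega_0(r_j)$ and $\|f\|_q\le C$. Choosing $r_j\le R/8<r_{j-1}$ gives $\inf_{B_{R/4}}u=T=0$, which proves the claim about $\omega_0$ in (ii). Choosing $r_j\le r<r_{j-1}$ proves (iii) for $\Theta<1$. When $\omega(r)=r$, (iii) follows from a multiple of $\varphi_1$, centred at a point where $\nabla\varphi_1\ne0$.

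\subsection{The double logarithm}
We prove (iii) for $sp=p-1$ and $q=\infty$, by an analogue of the example in \cite{X}. Let $M=(\log\ell)^{1/(p-1)}$ and $P=M^{2-p}/\ell$ on $(0,\frac18]$, so that $|M'(y)|\le CP(y)/y$. Both $M(y)/M(y')$ and $P(y)/P(y')$ are at most $C\max\{y/y',y'/y\}^{1/4}$.

Let $U$ be odd and continuous, with $U'(y)=M(|y|)$ for $0<|y|<\frac18$ and $U'=0$ for $|y|>\frac18$. Put $u(x)=U(x_1)$. This function is bounded, has locally finite energy, and satisfies $\osc_{B_r}u\ge rM(r)=\omega(r)$. It remains to bound $\LL u$ in $B_{1/16}$. By oddness, let $0<x_1<\frac1{16}$. Integrating out the other variables gives
\[
\LL u(x)=\int_0^\infty\big(I_-^{p-1}-I_+^{p-1}\big)k(z)\dd z,\quad I_\pm=|U(x_1\pm z)-U(x_1)|,\quad|k(z)|\le C\frac{1+|\log z|}{z^p}.
\]
The part $z>\frac1{16}$ is bounded. For $z\le\frac1{16}$, put $\zeta=\max\{x_1,z\}$ and $\vartheta=\min\{x_1/z,z/x_1\}$. Then $I_\pm\approx zM(\zeta)$, and
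\[
|I_+-I_-|\le\int_0^z\int_{|x_1-t|}^{x_1+t}|M'(y)|\dd y\dd t\le CzP(\zeta)\vartheta^{1/2}.
\]
Indeed, for $z\le x_1/2$ the double integral is at most $Cz^2P(x_1)/x_1$. For $z>x_1/2$ it is at most $C\int_0^{x_1+z}\min\{x_1,y\}P(y)\,\mathrm dy/y\le C(x_1z)^{1/2}P(z)$.

So the integrand is at most $C\vartheta^{1/2}\ell(z)/(z\ell(\zeta))$ in absolute value, and this has integral bounded independently of $x_1$. Truncating the kernel to $|z_1|>\ep$ and letting $\ep\to0$ shows that $u$ is a weak solution with bounded $f$.

\subsection{The tail in the Harnack inequality}
Let $\rho$ be small, $a=\lambda(\rho)^{-1/(p-1)}$ and $g=\mathbf 1_{B_2^c}$. For $x\in B_\rho$ put $m(x)=\int_{B_2^c}|K(x-y)|\dd y\approx1$. Among functions $v$ of finite energy vanishing outside $B_\rho$, we minimize
\[
I(v)=\frac12\iint_{B_2\times B_2}|v(x)-v(y)|^pK(x-y)-\int_{B_\rho}m\,\big(|v-1|^p-1\big).
\]
The $K_+$-energy $Q(v)$ is at least $c\lambda(\rho)\int|v|^p$, while the $K_-$-energy is at most $C\int|v|^p$. So $I(v)\ge cQ(v)-C\int v_-$ for small $\rho$, and a minimizer $v$ exists by the direct method. It satisfies $\EE(v+g,\phi)=0$ for all $\phi$ in the same class.

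Testing with $\phi=(\pm v-1)_+$ gives $(c\lambda(\rho)-C)\int|v|^{p-1}\phi\le0$, so $|v|\le1$. Comparison with $-\ep a(1-|x|/\rho)_+$, for a small fixed $\ep$, gives $I(v)\le-ca\rho^d$. Hence $\mu:=\sup v_-\ge ca$.

Put $u=v+g+\mu$. Then $0\le u\le3$ in $\R^d$, $\LL u=0$ in $B_\rho$, $\inf_{B_\rho}u=0$, and $u\ge\mu$ outside $B_\rho$. For any ball of radius $\delta\rho$, $\delta\le1$, we have $T\le C\lambda(\delta\rho)^{-1/(p-1)}\le C\delta^sa$. If its centre lies on $\partial B_\rho$, then also $N\ge c\mu$. By Remark \ref{onlylow}, Proposition \ref{growth} applies in such a ball, with $k$ a small multiple of $\mu$ and $\delta$ a small constant. So $u\ge c\mu$ within distance $\delta\rho/4$ of $\partial B_\rho$.

Let $R=\delta\rho/8$. In $B_{\rho-R}$ we have $\inf u=0$ and $\sup u\ge ca$. Suppose \eqref{harnack} held with $o(1)T$ in place of $T$. A chain of boundedly many balls $B_R(x_i)\subset B_\rho$ would then give $ca\le o(1)a$ as $\rho\to0$. This contradiction completes (ii).

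For comparison, the example in \cite[Section 7]{BDS} uses similar exterior data, but requires $p=2$, $s<\frac12$, $d\ge2$ and assumes continuity up to the boundary.

\subsection{The homogeneous equation}
We prove (iv). Let $d\ge2$ and $sp<p-2$, and write $x=(x_1,x')$. For small $r$ put $a=\omega_*(r)$, so that
\[
\lambda(r)a^{p-2}=1,\qquad r/a\to0\ \text{ as }r\to0 .
\]
Let $\Omega=\{|x'|<1\}$ and $Y=\{|x'|<3\}$. Let $g=0$ in $Y$ and $g=\operatorname{sgn}\sin(\pi x_1/r)$ outside $Y$. For $x\in\Omega$ put
\[
m_\pm(x)=-\int_{\{g=\pm1\}}K(x-y)\dd y>0 .
\]
Then $m_++m_-\approx1$ and $|\nabla m_\pm|\le C$. Since $m_-(x)=m_+(x+re_1)$, we have $|m_+-m_-|\le Cr$. For $p>2$, $|v\mp1|^p-1\pm pv\approx v^2+|v|^p$. Hence
\[
P(x,v):=m_+(x)\big(|v-1|^p-1\big)+m_-(x)\big(|v+1|^p-1\big)
\]
satisfies
\begin{equation}\label{P}
cv^2-Cr|v|\le P(x,v)\le C\big(r|v|+v^2+|v|^p\big).
\end{equation}

Write $\langle\,\cdot\,\rangle=r^{-1}\int_{Y\cap\{0<x_1<r\}}\cdot\dd x$. Consider functions $v$ of locally finite energy that vanish outside $\Omega$ and satisfy $v(x+re_1)=-v(x)$. In this class we minimize
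\[
I(v)=\frac12\Big\langle\int_Y|v(x)-v(y)|^pK(x-y)\dd y\Big\rangle-\big\langle\mathbf 1_\Omega P(x,v)\big\rangle .
\]
Let $Q(v)$ be the first bracket with $K_+$ in place of $K$. For $|z|<r$ we have
\[
2|v(x)|\le|v(x)-v(x+z)|+|v(x)-v(x+z+re_1)|.
\]
So $Q(v)\ge c\lambda(r)\langle|v|^p\rangle$ by \eqref{K}. The part with $K_-$ is at most $C\langle|v|^p\rangle$. For small $r$, \eqref{P} therefore gives
\begin{equation}\label{coer}
I(v)\ge cQ(v)-C\langle v^2\rangle-Cr^2 .
\end{equation}
Since $p>2$, $I$ is coercive. A minimizer $v$ exists by the compact embedding of $W^{s,p}$ into $L^p$ and Fatou's lemma.

Put $u=v+g$. Given a test function $\phi$ in $\Omega$, vary $v$ in the direction $\sum_{k\in\mathbb Z}(-1)^k\phi(\cdot+kre_1)$. Since $u(\cdot+re_1)=-u$ and $J$ is odd, unfolding the sum shows that the first variation equals $(p/r)\EE(u,\phi)$. Thus $\LL u=0$ in $\Omega$.

Compare $v$ with $\ep a\sin(\pi x_1/r)(1-|x'|)_+$. By \eqref{K} and \eqref{P},
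\[
I(v)\le C\ep^pa^p\lambda(r)-c\ep^2a^2+C\ep ra\le-c'a^2,
\]
if first $\ep$ and then $r$ is small. So by \eqref{coer}, $V=v/a$ satisfies $1+\langle|V|^p\rangle\le C\langle V^2\rangle$. It follows that $\langle|V|^p\rangle\le C$ and $\langle V^2\rangle\ge c$.

By H\"older's inequality, the layer $1-R\le|x'|<1$ contributes at most $CR^{1-2/p}$ to $\langle V^2\rangle$. So for a small $R$ independent of $r$, there is $x_0$ with $B_R(x_0)\subset\Omega$ and $|u(x_0)|\ge ca$. Since $u$ is continuous in $\Omega$ and $u(x_0+re_1)=-u(x_0)$,
\[
\osc_{B_{2r}(x_0)}u\ge ca\ge c\,\omega_*(2r).
\]
Finally, $|g|\le1$ and $\langle|v|^p\rangle\le C$ give $N(u(x_0+\cdot);R)\le C$. Translating $u$ and dividing it by a constant proves (iv).\qed

\end{document}
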